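\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\title{A pigeonhole proof of Lewko's theorem on\\ Kolmogorov's rearrangement problem and Garsia's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Lewko recently constructed a complete uniformly bounded orthonormal system in which every rearrangement admits a square-summable series that diverges almost everywhere. We give a short self-contained proof of this theorem and of its finite form, which disproves Garsia's conjecture. We turn an ordering of the Walsh system into a word and try to predict each letter from the earlier ones. Either the word can be compressed, or a three-term recursion produces a polynomial whose maximal partial sum is large at every point.
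\end{abstract}

\section{Introduction}

Kolmogorov's rearrangement problem asks whether every orthonormal system (ONS) can be reordered so that every square-summable series in it converges almost everywhere. Garsia \cite{Garsia} conjectured that every finite ONS can be reordered so that its maximal partial sum operator is bounded from $\ell^2$ to $L^2$ by an absolute constant. For uniformly bounded systems of $N$ functions, Bourgain \cite{Bourgain} obtained the bound $O(\log\log N)$. Lewko \cite[Theorem~1]{Lewko} answered both questions in the negative. We prove his theorem in the following form.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(a)] For every integer $r\ge1$ there is a finite $\{\pm1\}$-valued ONS $(\phi_n)$ on $[0,1)$ with the following property. For every ordering $\phi_{\tau(1)},\dots,\phi_{\tau(N)}$ of the system there are real coefficients with $\sum a_n^2=1$ such that
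\[
 \max_{1\le q\le N}\Big|\sum_{j=1}^q a_{\tau(j)}\phi_{\tau(j)}\Big|\ge\frac{\sqrt r}{3}
 \quad\text{on a set of measure at least }\frac12 .
\]
\item[(b)] There is a complete $\{\pm1\}$-valued ONS $(\psi_n)_{n\ge1}$ on $[0,1)$ such that for every permutation $\tau$ of $\mathbb N$ there are real coefficients $(a_n)\in\ell^2$ with
\[
 \sup_{q\ge1}\Big|\sum_{j=1}^q a_{\tau(j)}\psi_{\tau(j)}\Big|=\infty
 \quad\text{almost everywhere.}
\]
\end{enumerate}
\end{theorem}

\paragraph{Previous proofs.}
The only earlier proofs that I know are the two in \cite{Lewko}. Each first fixes a badly ordered polynomial, and then shows that a copy of it occurs in every ordering of a suitable system. Each uses three ingredients for this:
\begin{itemize}
\item the bad polynomial, which is either taken from Nakata's work on trigonometric series, or built on $(\mathbb Z/4\mathbb Z)^{2r}$ and transferred to the Walsh system;
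\item a density theorem, which is Szemer\'edi's theorem in the first case and Szemer\'edi's cube lemma in the second;
\item a multicolour Sauer--Shelah inequality, to count the colourings that avoid a pattern.
\end{itemize}
The Walsh proof gives sign-valued systems, with measure $1/24$ in (a). It also gives a separate quantitative result \cite[Theorem~2]{Lewko}: there are $N$-term systems which, in every ordering, have a maximal sum of size $\gtrsim\sqrt{\log\log N}$ on a set of measure $1/24$ and of $L^2$ norm $\gtrsim\log\log N$.

\paragraph{What is new.}
We use none of these three ingredients. They are replaced by one definition, that of an \emph{expected colour}, and two short lemmas. Colourings with few expected colours are counted by writing down a code for them (Lemma~\ref{lem:count}). For any other colouring, the bad polynomial is built directly from the definition (Lemma~\ref{lem:poly}). The completion in (b) is also simpler, since we only change the Walsh basis inside mutually orthogonal finite-dimensional subspaces.

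The whole proof is in Sections~\ref{sec:expected} and~\ref{sec:proof}. The optional Section~\ref{sec:size} shows that the same argument gives the bound $\sqrt{\log\log N}$, now on a set of measure $1/2$. The $L^2$ bound in Lewko's second theorem is not reproved here.

\paragraph{What is borrowed.}
The use of two differently labelled copies of one system is from \cite{Lewko}, where it is reported that Olevskii had also considered it. Colouring an ordering by consecutive runs, choosing the relabelling by counting, the auxiliary signs in (b), and the passage from finite systems to divergence also follow \cite{Lewko}. Recursion \eqref{eq:rec} below is modelled on the classical bad ordering of the Haar system; see \cite{NU,Olevskii} and the tree systems of \cite{Karagulyan}. Applying the pigeonhole principle to nested blocks is familiar from the unavoidability of Zimin words, and predicting a letter from its context is a standard idea in data compression.

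\paragraph{Notation.}
The Rademacher functions $\epsilon_0,\epsilon_1,\dots$ on $[0,1)$ are independent uniform signs. For $n=\sum n_i2^i$ with $n_i\in\{0,1\}$, the Walsh function $w_n$ is $\prod\epsilon_i^{n_i}$. The Walsh functions form a complete ONS. If $L$ is a power of two, then
\begin{equation}\label{eq:walsh}
 w_{p+i}=w_pw_i\qquad\text{whenever } L\mid p \text{ and } 0\le i<L .
\end{equation}
The \emph{frequencies} of a polynomial $\sum b_nw_n$ are the $n$ with $b_n\ne0$.

\section{Expected colours}\label{sec:expected}

Fix $r\ge1$ and put
\[
 m=2^r,\qquad K=16m^2,\qquad L_0=1,\qquad L_{k+1}=L_kK^{L_k+2},\qquad N=L_r .
\]
These numbers are powers of two, and $K\mid N$. For $0\le k\le r$, cut $V=\{0,\dots,N-1\}$ into consecutive intervals of length $L_k$, called \emph{$k$-blocks}.

A \emph{colouring} is a map $c:V\to\{1,\dots,K\}$. The \emph{$k$-context} of a point $v\in V$ is the possibly empty word $c(p)\,c(p+1)\cdots c(v-1)$, where $p$ is the first point of the $k$-block containing $v$.

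\medskip
\noindent\textbf{Definition.}
A colour $\gamma$ is \emph{expected at $v$} if, for every $0\le k<r$, some point $u<v$ in the same $(k+1)$-block as $v$ has colour $\gamma$ and the same $k$-context as $v$. Let $E(v)$ be the set of colours expected at $v$. The colouring is \emph{predictable} if $|E(v)|<m$ for all $v\in V$.
\medskip

Note that $E(v)$ is determined by $c(0),\dots,c(v-1)$.

\begin{lemma}\label{lem:count}
There are at most $(2m)^N$ predictable colourings.
\end{lemma}

\begin{proof}
For $k<r$, call a $k$-block \emph{new} if its word of colours differs from that of every earlier $k$-block in the same $(k+1)$-block. Of the $K^{L_k+2}$ $k$-blocks in a $(k+1)$-block, at most $K^{L_k}$ are new. So the new blocks of all levels cover at most $rN/K^2\le N/K$ points. If $v$ lies in no new block, then $c(v)\in E(v)$: for each $k$, take $u$ to be the point corresponding to $v$ in an earlier, identically coloured $k$-block of the same $(k+1)$-block. Hence
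\begin{equation}\label{eq:surprise}
 \#\{v: c(v)\notin E(v)\}\le N/K .
\end{equation}

Encode a predictable colouring as follows. For each $v$, write down the rank of $c(v)$ in $E(v)$, which lies in $\{1,\dots,m-1\}$, or write $0$ if $c(v)\notin E(v)$. Then list the colours of the points that received $0$. Since $E(v)$ is determined by the earlier colours, $c$ can be recovered from left to right. By \eqref{eq:surprise}, at most $m^NK^{N/K}\le(2m)^N$ codes occur.
\end{proof}

For a colouring $c$, a polynomial $f=\sum_{n\in V}b_nw_n$ and $t\in\{0,\dots,K\}$, write
\[
 S_tf=\sum_{c(n)\le t}b_nw_n,\qquad
 T_tf=\sum_{c(n)\le t}b_nw_n-\sum_{c(n)>t}b_nw_n=2S_tf-S_Kf .
\]

\begin{lemma}\label{lem:poly}
If $c$ is not predictable, there is a real polynomial $f=\sum_{n\in V}b_nw_n$ with $\|f\|_2^2=r$ and $\max_t|S_tf|\ge r/3$ at every point of $[0,1)$.
\end{lemma}

\begin{proof}
Fix $v$ with $|E(v)|\ge 2^r$. We show by induction on $k=0,\dots,r$ that for every $\Gamma\subseteq E(v)$ with $|\Gamma|=2^k-1$ there is a real polynomial $f$ such that
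\begin{enumerate}
\item[(i)] every frequency of $f$ lies in the $k$-block of $v$, is less than $v$, and has its colour in $\Gamma$;
\item[(ii)] $\|f\|_2^2=k$;
\item[(iii)] at every point of $[0,1)$ there is a $t$ with $w_vT_tf=k$.
\end{enumerate}
The case $k=r$ gives the lemma, because $\max_t|T_tf|\le3\max_t|S_tf|$.

For $k=0$ take $f=0$. Now let $k<r$ and $|\Gamma|=2^{k+1}-1$, and let $\gamma$ be the median of $\Gamma$. The induction hypothesis gives a polynomial $f_-$ for the colours of $\Gamma$ below $\gamma$, and a polynomial $f_+$ for those above $\gamma$. Since $\gamma$ is expected at $v$, some $u<v$ in the same $(k+1)$-block has colour $\gamma$ and the same $k$-context as $v$. Put $\rho=w_uw_v$ and
\begin{equation}\label{eq:rec}
 f=\frac{1-\rho}2\,f_-+w_u+\frac{1+\rho}2\,f_+ .
\end{equation}

Let $p'$ and $p$ be the first points of the $k$-blocks of $u$ and $v$. Equality of the contexts means that $u=p'+j$ and $v=p+j$ for the same $j$, so that $p'<p$, and that $c(p'+i)=c(p+i)$ for $0\le i<j$. By \eqref{eq:walsh}, $\rho w_{p+i}=w_{p'+i}$ for these $i$. Therefore:
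\begin{equation}\label{eq:shift}
 \begin{gathered}
 \text{multiplication by $\rho$ moves each frequency of $f_\pm$}\\
 \text{to a frequency of the same colour in the $k$-block of $u$.}
 \end{gathered}
\end{equation}
This gives (i) for $f$. It also shows that $f_-,\ \rho f_-,\ w_u,\ f_+,\ \rho f_+$ are orthogonal, since any two of them use different colours or different $k$-blocks. Thus $\|f\|_2^2=4\cdot\frac k4+1=k+1$, which is (ii).

By \eqref{eq:shift} we also have $T_t(\rho f_\pm)=\rho\,T_tf_\pm$, so
\[
 w_vT_tf=\frac{1-\rho}2\,w_vT_tf_-+\frac{1+\rho}2\,w_vT_tf_+
 +\begin{cases}\ \ \rho,&t\ge\gamma,\\-\rho,&t<\gamma.\end{cases}
\]
At a point where $\rho=1$, choose $t$ with $w_vT_tf_+=k$. We may take $t\ge\gamma$, because $T_tf_+=-f_+$ for all $t\le\gamma$. At a point where $\rho=-1$, choose $t$ with $w_vT_tf_-=k$. We may take $t\le\gamma-1$, because $T_tf_-=f_-$ for all $t\ge\gamma-1$. In both cases $w_vT_tf=k+1$, which is (iii).
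\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of (a)]
Call a colouring \emph{balanced} if it uses each colour $N/K$ times. Call a permutation $\sigma$ of $V$ \emph{forbidden} if $c=c'\circ\sigma$ for some balanced predictable colourings $c,c'$. Given $c$ and $c'$, this equation leaves at most $N/K$ choices for each value $\sigma(n)$. By Lemma~\ref{lem:count}, the number of forbidden permutations is at most
\[
 (2m)^{2N}(N/K)^N=(N/4)^N<(N/e)^N\le N!\,.
\]
Fix a permutation $\sigma$ that is not forbidden. Let $\delta$ be a Rademacher function that is not a factor of any $w_n$ with $n\in V$, and define
\[
 \phi_n=\frac{1+\delta}2\,w_n+\frac{1-\delta}2\,w_{\sigma(n)},\qquad n\in V .
\]
These functions take the values $\pm1$. They are orthonormal for the normalized measure on each of the halves $\{\delta=1\}$ and $\{\delta=-1\}$, and hence on $[0,1)$.

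Given an ordering of the $\phi_n$, cut it into $K$ consecutive runs of equal length, and let $c(n)$ be the number of the run containing $\phi_n$. Both $c$ and $c'=c\circ\sigma^{-1}$ are balanced, so one of them is not predictable. Apply Lemma~\ref{lem:poly} to that colouring to get $f=\sum b_nw_n$. If the colouring is $c$, put $a_n=b_n/\sqrt r$ and $s=1$. If it is $c'$, put $a_n=b_{\sigma(n)}/\sqrt r$ and $s=-1$.

Then $\sum a_n^2=1$. On $\{\delta=s\}$, the sum of $a_n\phi_n$ over the first $t$ runs equals $S_tf/\sqrt r$. So the maximal partial sum is at least $\sqrt r/3$ throughout $\{\delta=s\}$, a set of measure $1/2$.
\end{proof}

\begin{proof}[Proof of (b)]
Carry out the construction in (a) for every $r\ge1$, using disjoint finite sets of Rademacher functions for different $r$, and keeping one unused function $\eta_r$ in the $r$th set. Denote the resulting objects by $N_r$, $w^r_n$, $\delta_r$, $\phi^r_n$. The $2N_r$ sign-valued functions
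\[
 \eta_r\phi^r_n,\quad \eta_r\delta_r\phi^r_n\qquad(0\le n<N_r)
\]
are orthonormal, because the contributions of the two halves $\{\delta_r=\pm1\}$ to $\int\delta_r\phi^r_n\phi^r_{n'}$ cancel. They lie in the span of the $2N_r$ Walsh functions
\[
 \eta_rw^r_n,\quad \eta_r\delta_rw^r_n\qquad(0\le n<N_r),
\]
so the two lists have the same span. The factor $\eta_r$ makes these lists of Walsh functions disjoint for different $r$. In the Walsh basis, replace the second list by the first for every $r$. The result is a complete $\{\pm1\}$-valued ONS $(\psi_n)$ containing the disjoint finite sets $\Psi_r=\{\eta_r\phi^r_n:0\le n<N_r\}$.

Fix any ordering of $(\psi_n)$. An initial segment meets only finitely many $\Psi_r$. We can therefore choose $r_1<r_2<\cdots$ with $r_j\ge16^j$ so that all of $\Psi_{r_{j+1}}$ comes after all of $\Psi_{r_j}$. On $\Psi_{r_j}$ use $2^{-j}$ times the coefficients found in (a) for the induced ordering, and let $s_j$ be the corresponding sign $s$. Give all other functions the coefficient zero. Then $\sum a_n^2=\sum_j4^{-j}<\infty$.

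The common factor $\eta_{r_j}$ does not affect absolute values. So at each point of $\{\delta_{r_j}=s_j\}$, two partial sums of the series differ by at least $2^{-j}\sqrt{r_j}/3\ge2^j/3$. These events are independent and have probability $1/2$, so almost every point lies in infinitely many of them. At every such point the partial sums are unbounded.
\end{proof}

\section{Complement: the size of the finite system}\label{sec:size}

The number $N$ above is a tower of exponentials, because we matched whole contexts. It is enough to match the few positions that recursion \eqref{eq:rec} can use.

\begin{proposition}
Theorem~\ref{thm:main}(a) holds with any $N\ge2^{(2r+4)8^r}$. Hence for every large $N$ there is a $\{\pm1\}$-valued $N$-term ONS which, in every ordering, admits real coefficients with $\sum a_n^2=1$ and maximal partial sum $\gtrsim\sqrt{\log\log N}$ on a set of measure at least $1/2$.
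\end{proposition}

\begin{proof}
A system can be enlarged by unused Rademacher functions, which receive the coefficient zero. So it suffices to treat $N=2^{(2r+4)8^r}$. Keep $m$ and $K$, and now take $L_k=K^{8^k}$, so that $N=L_r$.

Let $\oplus$ denote binary addition without carries, so that $w_nw_{n'}=w_{n\oplus n'}$. Define families of subsets of $[0,L_k)$ by $\mathcal Z_0=\{\emptyset\}$ and
\[
 \mathcal U_k=\{Z\cup Z':Z,Z'\in\mathcal Z_k\},\qquad
 \mathcal Z_{k+1}=\{U\cup(U\oplus y)\cup\{y\}:U\in\mathcal U_k,\ 0\le y<L_{k+1}\}.
\]
By induction, $|\mathcal Z_k|\le L_k^2$ and each member of $\mathcal Z_k$ has at most $(4^k-1)/3$ elements. Hence $|\mathcal U_k|\le L_k^4$, and $|U|+1\le4^k$ for $U\in\mathcal U_k$.

Now call $\gamma$ expected at $v$ if, for every $k<r$ and every $U\in\mathcal U_k$ with $v\oplus U\subseteq[0,v)$, some $u<v$ in the same $(k+1)$-block satisfies
\[
 c(u)=\gamma,\qquad u\equiv v\pmod{L_k},\qquad c(u\oplus z)=c(v\oplus z)\quad\text{for all } z\in U .
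\]
The points $u\oplus z$ lie in the $k$-block of $u$, which precedes that of $v$. So $E(v)$ is still determined by the colours before $v$.

Suppose $c(v)\notin E(v)$. Then, for some $k<r$ and $U\in\mathcal U_k$, the point $v$ is the first in its $(k+1)$-block with its residue modulo $L_k$ and its list of colours $(c(v\oplus z))_{z\in U\cup\{0\}}$. For a given $k$, the number of such points in one $(k+1)$-block is at most
\[
 L_k^4\cdot L_k\cdot K^{4^k}\le L_k^6\le L_{k+1}/K^2 .
\]
Summing over blocks and over $k$ gives \eqref{eq:surprise}, and Lemma~\ref{lem:count} follows as before.

In the proof of Lemma~\ref{lem:poly}, add to (i) the assertion that the set of frequencies of $f$ is $v\oplus Z$ for some $Z\in\mathcal Z_k$. In the induction step, the frequencies of $f_-$ and $f_+$ together form a set $v\oplus U\subseteq[0,v)$ with $U\in\mathcal U_k$. Choose $u$ for this $U$. Multiplication by $\rho$ sends the frequency $v\oplus z$ to $u\oplus z$, so \eqref{eq:shift} holds, and (i)--(iii) follow as before. The frequencies of $f$ form the set $v\oplus\bigl(U\cup(U\oplus y)\cup\{y\}\bigr)$ with $y=u\oplus v<L_{k+1}$, which proves the added assertion.

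The proof of (a) now applies unchanged. Finally, the largest $r$ with $2^{(2r+4)8^r}\le N$ is comparable to $\log\log N$.
\end{proof}

\end{document}
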